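\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\iC}{\mathrm{i}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\w}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Critical and quasi-integrable structures]
{Existence of critical and of quasi-integrable\\
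almost complex structures on 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant introduced a $2$-parameter family of first-order functionals on
almost complex structures in dimension~$6$, as well as the class of
quasi-integrable structures. This article proves existence theorems for
both, on every closed $6$-manifold and in every homotopy class.

Every almost complex structure is homotopic to one whose Nijenhuis tensor
has rank at most~$1$. Such a structure solves the Euler-Lagrange equations
of all of the functionals and minimizes those with nonnegative coefficients.

Every almost complex structure is also homotopic to a hyperbolically
quasi-integrable one that is strict on a dense open set. The homotopy
classes in which it can be made strict everywhere are determined.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

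On a $6$-manifold, the Nijenhuis tensor of an almost complex structure
is locally a $3$-by-$3$ complex matrix. Bryant~\cite{Br} used this to
construct the smooth, diffeomorphism-invariant, first-order
functionals~$F_c$ and to compute their Euler-Lagrange equations
\cite[Theorems~1 and~2]{Br}. He also defined the \emph{quasi-integrable}
structures, which come in an elliptic and a hyperbolic kind, and over which
the Hermitian-Yang-Mills equations keep their good local behavior. In both
cases he gave examples but no general existence theorem. The purpose of this
article is to supply such theorems. Let $J$ be any almost complex structure
on a closed, connected $6$-manifold~$M$.

First, $J$ is homotopic to a structure whose Nijenhuis tensor has rank at
most~$1$ everywhere (Theorem~\ref{thm: critical}). Hence the Euler-Lagrange
equations of all of the~$F_c$ have a common smooth solution in every
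homotopy class, and each $F_c$ with nonnegative coefficients attains the
minimum value~$0$ in every homotopy class.

Second, $J$ is homotopic to a hyperbolically quasi-integrable structure
whose Nijenhuis tensor is nondegenerate off the $5$-skeleton of a
triangulation (Theorem~\ref{thm: qi}). To obtain quasi-integrable structures
on compact manifolds by Gromov's methods was the goal stated in
\cite[\S1]{Br}. It was set aside there because the condition is a closed one
of codimension~$8$ whose singular locus cannot be avoided unless $3c_1=0$.
Theorem~\ref{thm: qi} needs no hypothesis on~$c_1$.

Third, $J$ is homotopic to a \emph{strictly} hyperbolically quasi-integrable
structure if and only if $c_1=0$ and $x^3+c_2x=c_3$ for some
$x\in H^2(M,\bbZ)$ (Theorem~\ref{thm: strict}). For example, every closed,
connected spin $6$-manifold of Euler characteristic zero has one.

The first two results share a topological step, carried out
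in~\S\ref{sec: ac}: The bundle $(TM,J)$ is always the normal bundle of a
holomorphic Haefliger structure. The obstruction to this lies in a group
that has not been computed, but it can be killed by comparing $M$ with
projective threefolds. This makes $J$ integrable near a $5$-skeleton, with
holomorphic coordinates near the whole boundary of each $6$-simplex.
The simplices are then filled in by wrinkling in~\S\ref{sec: critical}
and by convex integration in~\S\ref{sec: qi}. In the latter case the
relation is not ample, and the solution has to become integrable to infinite
order at the boundary.

The critical points found here are degenerate ones. Also, I do not settle
the existence of \emph{elliptically} quasi-integrable structures;
Remark~\ref{rem: elliptic} shows why the method does not apply to them.

\begin{remark}[Earlier work]
The closest result that I know is the $h$-principle of Coelho, Placini, and
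Stelzig~\cite{CPS} for \emph{lower} bounds on the rank of the Nijenhuis
tensor. It gives a structure of rank~$3$ on each spin $6$-manifold. Those
conditions are open, whereas the ones treated here have positive
codimension. Sillari~\cite{Si} constructs structures of prescribed rank on
parallelizable manifolds. Evans~\cite{Ev} shows that the Nijenhuis energy,
a different functional, has infimum zero on a rational symplectic manifold.
Nearly K\"ahler structures are nondegenerate critical points
\cite{Br,Ve}, and other compact quasi-integrable examples are given in
\cite[\S4.4]{Br}.

On an \emph{open} $6$-manifold, every almost complex structure is homotopic
to an integrable one, by Adachi's extension~\cite{Ad} of work of Gromov and
Landweber~\cite{La}. On closed $6$-manifolds, replacing rank~$1$ by rank~$0$
in Theorem~\ref{thm: critical} would solve Yau's problem on the existence of
complex structures. As far as I know, that problem is still open, although
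complex structures on $S^6$ have now been constructed~\cite{Al,En}.
\end{remark}

\begin{remark}[Sources]
The proofs rely on the connectivity theorem of Landweber and Adachi, the
holonomic approximation and wrinkling theorems of Eliashberg and Mishachev,
and Gromov's theorem on ample relations. Each is stated where it is used.
The passage from closed $3$-forms to quasi-integrable structures is
Bryant's \cite[\S4.5.2]{Br}, and the $h$-principle for these $3$-forms,
with no condition on the Nijenhuis tensor, is Donaldson's~\cite{Do}.
Mayther~\cite{Ma} treats a different non-ample relation for closed
$3$-forms in dimension~$6$.
\end{remark}

\section{Almost complex $6$-manifolds}\label{sec: ac}

Throughout, $M$ is a closed, connected $6$-manifold, and all objects are
smooth unless the contrary is stated.

\subsection{The Nijenhuis matrix}
A coframing $\alpha:TU\to\bbC^3$ determines an almost complex structure~$J$
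on~$U$, the one for which it is complex linear. Write
$\alpha^{123}=\alpha^1\w\alpha^2\w\alpha^3$ and
$\alpha^{[1]}=\alpha^2\w\alpha^3$, and define $\alpha^{[2]}$ and
$\alpha^{[3]}$ by cyclic permutation. The matrix $N=N(\alpha)$ is defined by
\begin{equation}
(\d\alpha^j)^{0,2}=\textstyle\sum_k N_{jk}\,\overline{\alpha^{[k]}}.
\end{equation}
It satisfies $N(g\alpha)=\det(\bar g)^{-1}g\,N(\alpha)\,{}^t\bar g$, so its
rank and its $\GL(3,\bbC)$-orbit depend only on~$J$. So do the forms
\begin{equation}\label{eq: Phipsi}
\Phi=\tfrac{\iC}8\,|\det N|^2\,\alpha^{123}\w\overline{\alpha^{123}},
\qquad
\psi=\tfrac13\operatorname{tr}\bigl(\operatorname{adj}(\overline N)\,{}^tN\bigr)
\,\alpha^{123},
\end{equation}
where $\operatorname{adj}$ is the adjugate. For $c=(c',c'')\in\bbR^2$,
Bryant's functional is
\begin{equation}
F_c(J)=\int_M c'\,\Phi+c''\,\tfrac{\iC}8\,\psi\w\overline\psi .
\end{equation}
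The symbols $c_1,c_2,c_3$ are reserved for Chern classes.

\begin{definition}[Quasi-integrability {\cite[\S3.1]{Br}}]
The structure $J$ is \emph{hyperbolically quasi-integrable} if, at each
point, $N$ is zero or lies in the orbit of $\diag(1,-1,-1)$. It is
\emph{strictly} so where $N\ne0$. The elliptic notion uses the orbit
of~$I_3$ instead.

A $\Un(1,2)$-structure is a pair $(J,\eta)$, with $\eta$ a real
$(1,1)$-form of signature~$(1,2)$. It is \emph{strictly quasi-integrable}
if $N$ is a nonzero multiple of $\diag(1,-1,-1)$ in each $\eta$-unitary
coframing.
\end{definition}

A scalar $g=t$ multiplies $N$ by $t/\bar t^{\,2}$, which takes every value
in~$\bbC^*$. Thus the orbit of $\diag(1,-1,-1)$ consists of the nonzero
complex multiples of the nondegenerate, indefinite Hermitian matrices.

\subsection{Holomorphic Haefliger structures}
Let $\Gamma$ be the groupoid of germs of biholomorphisms of~$\bbC^3$, with
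the sheaf topology, and put $B=B\GL(3,\bbC)$. Differentiation induces a map
$B\Gamma\to B$. Let $F$ be its homotopy fiber. Two facts will be needed.
\begin{enumerate}
\item (Haefliger~\cite{Ha}.) The classifying map of the tangent bundle of a
complex threefold lifts to~$B\Gamma$. If the classifying map of a complex
rank~$3$ bundle over~$M$ lifts to~$B\Gamma$, then the bundle is isomorphic
to~$s^*\nu$, where $\nu$ is the normal bundle of a transversely holomorphic
foliation of complex codimension~$3$ on some manifold~$E$, and $s:M\to E$ is
a map.
\item (Landweber~\cite{La} and Adachi~\cite{Ad}; see also \cite{JL,Sa}.)
The space $F$ is $3$-connected.
\end{enumerate}

\begin{proposition}[Lifting]\label{prop: lift}
For any almost complex structure $J$ on~$M$, the classifying map of $(TM,J)$
lifts to~$B\Gamma$.
\end{proposition}

\begin{proof}
Put $A=\pi_4(F)$ and $C=\pi_5(F)$. Since $B$ is simply connected, the
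Moore-Postnikov tower of $B\Gamma\to B$ consists of principal fibrations.
The first nontrivial stage is classified by an element of $H^5(B,A)$, and
this group vanishes because $B$ has cells only in even dimensions. That
stage is therefore $B\times K(A,4)$. The next one is classified by some
\[
k\in H^6\bigl(B\times K(A,4),C\bigr),
\]
and the later ones give no obstruction on a $6$-complex. So if $X$ is a
closed, connected, almost complex $6$-manifold, its classifying map $\tau$
lifts if and only if $k$ vanishes on $(\tau,\delta)_*[X]$ for some
$\delta\in H^4(X,A)$.

The operation $\Sq^2$, applied to the fundamental class mod~$2$, identifies
$H_6(K(A,4),\bbZ)$ with $A/2A$ (see~\cite{EMac}). By the K\"unneth formula,
\[
H_6\bigl(B\times K(A,4),\bbZ\bigr)=\bbZ^3\oplus A\oplus A/2A,
\]
and the three components of $(\tau,\delta)_*[X]$ are
\[
\mathbf c(X)=(c_1^3,\,c_1c_2,\,c_3)[X],\qquad
(c_1\delta)[X],\qquad (\Sq^2\delta)[X].
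\]
By Wu's formula, the third is the reduction mod~$2$ of the second. Hence
there are homomorphisms $\kappa:\bbZ^3\to C$ and $\lambda:A\to C$,
independent of~$X$, such that $\tau$ lifts if and only if
\begin{equation}\label{eq: obstruction}
\kappa\bigl(\mathbf c(X)\bigr)+\lambda\bigl((c_1\delta)[X]\bigr)=0
\quad\text{for some }\delta\in H^4(X,A).
\end{equation}

Let $d\ge0$ generate the image of $c_1:H_2(M,\bbZ)\to\bbZ$. By
Proposition~\ref{prop: chern} in the Appendix, $\mathbf c(M)$ is an integer
combination of vectors $\mathbf c(Z)$, where each $Z$ is a connected
projective threefold with $c_1(Z)\in d\,H^2(Z,\bbZ)$. Being complex, each
$Z$ satisfies~\eqref{eq: obstruction}, so that
$\kappa(\mathbf c(Z))\in\lambda(dA)$. It follows that
$\kappa(\mathbf c(M))=-\lambda(da)$ for some $a\in A$. Choose
$S\in H_2(M,\bbZ)$ with $c_1(S)=d$, and let $\delta$ be the Poincar\'e dual
of $S\otimes a$. Then $(c_1\delta)[M]=da$, so $M$
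satisfies~\eqref{eq: obstruction}.
\end{proof}

\subsection{Reduction to simplices}
The holonomic approximation theorem \cite[Theorem~3.1.1]{EMbook} says that,
near a polyhedron of positive codimension, any section of a jet bundle can
be $C^0$-approximated by a holonomic one, provided that the polyhedron is
first moved by a suitable, arbitrarily $C^0$-small, diffeotopy.

\begin{proposition}[Coordinates near the skeleton]\label{prop: skeleton}
Every almost complex structure $J$ on $M$ is homotopic to a structure $J_1$
for which there is a triangulation with the following property. Each closed
$6$-simplex $\Delta$ has a neighborhood $V$ carrying a $J_1$-linear
coframing $\alpha$ and a map $z:V\to\bbC^3$ such that $\alpha=\d z$ outside
a compact subset of the interior of~$\Delta$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop: lift}, there are $E$ and $s$ as in fact~(1), with
an isomorphism $(TM,J)\simeq s^*\nu$. One can assume that $s$ is smooth.
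Lift the isomorphism to a bundle map $\Theta:TM\to s^*TE$, so that
$(s,\Theta)$ is a section of $J^1(M,E)$. Triangulate $M$ so finely that each
$s(\Delta)$ lies in the domain of a local submersion $P_\Delta$ to~$\bbC^3$
that defines the foliation and its transverse complex structure.

Apply holonomic approximation to the $5$-skeleton, move the triangulation
by the diffeotopy, and interpolate with a cutoff function. The result is a
section $(s',\Theta')$ over~$M$, as $C^0$-close to $(s,\Theta)$ as desired,
with $\Theta'=\d s'$ near the $5$-skeleton. If the approximation is close
enough, $s'(\Delta)$ still lies in the domain of~$P_\Delta$, and $\Theta'$
induces an isomorphism $TM\to s'^*\nu$. This isomorphism defines a
structure $J_1$ that is $C^0$-close, and so homotopic, to~$J$. Take
$\alpha=\d P_\Delta\circ\Theta'$ and $z=P_\Delta\circ s'$.
\end{proof}

\section{Critical points}\label{sec: critical}

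\subsection{Wrinkles}
On $\bbR^5\times\bbR$, with coordinates $(y,t)$, put
\[
u(y,t)=t^3+3(|y|^2-1)\,t .
\]
The derivative $u_t$ is positive outside the closed unit ball. A map
$g:V^6\to\bbC^3$ is \emph{wrinkled} if it is an immersion outside finitely
many disjoint open sets, each identified with a neighborhood $O$ of that
ball, on which
\[
g(y,t)=\iota\bigl(y,u(y,t)\bigr)
\]
for an immersion $\iota$ of an open subset of $\bbR^6$ into~$\bbC^3$.
Let $v:O\to\bbC^3$ be the derivative of $\iota$ in its last variable,
evaluated at $(y,u(y,t))$. Choose $f\ge0$, compactly supported in~$O$, with
$u_t+f>0$. The \emph{regularized differential} $\mathcal R(\d g)$ is the
coframing that equals $\d g+f\,v\,\d t$ on each~$O$ and $\d g$ elsewhere.

The wrinkling theorem (\cite{EMw}; see also \cite[Theorem~6.1]{EGM})
gives the following. If a coframing $\alpha:TV\to\bbC^3$ equals $\d z$
outside a compact set, for some $z:V\to\bbC^3$, then there is a wrinkled
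map~$g$, equal to~$z$ outside a compact set, such that $\mathcal R(\d g)$ is
joined to $\alpha$ by a compactly supported homotopy of coframings.

\subsection{Existence}
If $v$ were constant, the Nijenhuis matrix of $\mathcal R(\d g)$ would have
rank at most~$1$. The next proof reduces to this situation by a variant of
the chopping of wrinkles in~\cite{EMw}.

\begin{theorem}[Critical points]\label{thm: critical}
Every almost complex structure on a closed $6$-manifold is homotopic to a
structure $J'$ whose Nijenhuis tensor has rank at most~$1$ at each point.
This $J'$ is critical for every~$F_c$ and has $F_c(J')=0$. When
$c',c''\ge0$, it is an absolute minimum of~$F_c$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop: skeleton}, and then the wrinkling theorem in
the interior of each $6$-simplex. The resulting structure is integrable
outside the supports of the functions~$f$. It therefore suffices to change
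$\mathcal R(\d g)$ on a single~$O$, by a compactly supported homotopy, into
a coframing whose Nijenhuis matrix has rank at most~$1$.

At each point of~$O$, the vectors $\p g/\p y_1,\dots,\p g/\p y_5,v$ form a
real basis of~$\bbC^3$. Let $\ell$ be the last element of the dual basis.
Since $\ell(2v)=2$, a partition of unity gives a finite sum $f=\sum f_j$,
with $f_j\ge0$, and \emph{constant} vectors $v_j\in\bbC^3$ such that
$\ell(v_j)\ge1$ on the support of~$f_j$. Choose $1$-periodic functions
$k_j\ge0$ of mean~$1$ with pairwise disjoint supports, and periodic $K_j$
with $K_j'=k_j-1$. For small $\eps>0$, set
\begin{equation}
\begin{aligned}
\tilde u&=u-\eps\textstyle\sum_j f_j\,K_j(t/\eps),\\
\tilde\alpha&=\d\bigl(\iota(y,\tilde u)\bigr)
   +\textstyle\sum_j f_j\,k_j(t/\eps)\,v_j\,\d t .
\end{aligned}
\end{equation}
Off the support of~$f$, one has $\tilde\alpha=\mathcal R(\d g)$. On that
compact set, $\tilde\alpha$ is bounded independently of~$\eps$, and
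$\tilde u_t=u_t+f-\sum f_jk_j(t/\eps)+O(\eps)$. Hence
\begin{align*}
\tilde\alpha(\p/\p y_i)&=\p g/\p y_i+O(\eps),\\
\ell\bigl(\tilde\alpha(\p/\p t)\bigr)
&=u_t+f+\textstyle\sum_j f_jk_j(t/\eps)\bigl(\ell(v_j)-1\bigr)+O(\eps).
\end{align*}
The corresponding values for $\mathcal R(\d g)$ are $\p g/\p y_i$ and
$u_t+f>0$, and the sum is nonnegative. So, for small~$\eps$, every convex
combination of $\tilde\alpha$ and $\mathcal R(\d g)$ is a coframing. Now
\[
\d\tilde\alpha=\textstyle\sum_j v_j\,\d\bigl(f_jk_j(t/\eps)\bigr)\w\d t,
\]
and at each point at most one term is nonzero. The columns of
$N(\tilde\alpha)$ at that point are then multiples of a single~$v_j$, as
desired.

When $N$ has rank at most~$1$, both $\det N$ and $\psi$ vanish,
by~\eqref{eq: Phipsi}. The integrand of $F_c$ is quadratic in these
quantities, so $F_c$ and its first variation vanish at~$J'$, as was noted
in \cite[\S2.4]{Br}. Finally, $F_c\ge0$ when $c',c''\ge0$.
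\end{proof}

\section{Quasi-integrable structures}\label{sec: qi}

\subsection{Closed $3$-forms}
A real $3$-form $\varphi$ on an oriented $6$-manifold is \emph{of complex
type} if it is pointwise linearly equivalent to
$\Re(\d z^1\w\d z^2\w\d z^3)$. This is an open condition. Such a form
determines an almost complex structure~$J_\varphi$, inducing the given
orientation, and a $3$-form ${\ast\varphi}$ such that
$\Omega=\varphi+\iC\,{\ast\varphi}$ has type $(3,0)$. The derivative of
$\varphi\mapsto{\ast\varphi}$ is the endomorphism $I_\varphi$ that is $-\iC$
on types $(3,0)$ and $(2,1)$ and $+\iC$ on types $(1,2)$ and $(0,3)$.
For these facts, see~\cite{Hi}. Put
\begin{equation}
\pi(\varphi)=\d{\ast\varphi},\qquad L_\varphi\sigma=\d(I_\varphi\,\d\sigma).
\end{equation}
Thus $L_\varphi$ is the linearization of
$\sigma\mapsto\pi(\varphi+\d\sigma)$, and it depends only on~$J_\varphi$.
On flat $\bbC^3$ it will be written~$L$. There,
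$L\sigma=2\iC\,\p\bar\p\sigma$ when $\sigma$ has type $(1,1)$.

\begin{definition}[Hyperbolic $4$-forms]
In a complex linear coframing, the $(2,2)$-part of a real $4$-form $h$ is
$\sum h_{jk}\,\alpha^{[j]}\w\overline{\alpha^{[k]}}$, with $(h_{jk})$
Hermitian. Say that $h$ is \emph{hyperbolic} if this matrix has two positive
eigenvalues and one negative eigenvalue. This condition is open and is
independent of the coframing.
\end{definition}

Suppose that $\varphi$ is closed. Then $\d\Omega=\iC\,\pi(\varphi)$ is purely
imaginary and has components only in types $(3,1)$ and $(2,2)$, so it has
type $(2,2)$. Writing $\Omega=G\,\alpha^{123}$ and taking the $(2,2)$-part
of its derivative gives
\begin{equation}\label{eq: Npi}
G\,N(\alpha)=\iC\,\bigl(\pi(\varphi)_{jk}\bigr).
\end{equation}
Therefore the Nijenhuis tensor of $J_\varphi$ vanishes where $\pi(\varphi)$
does, and $J_\varphi$ is strictly hyperbolically quasi-integrable where
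$\pi(\varphi)$ is hyperbolic.

The next statement is the relative form of Donaldson's
$h$-principle~\cite{Do}.

\begin{proposition}[Closed forms of complex type]\label{prop: closed}
Let $\varphi_1$ be of complex type, and let $\beta$ be a closed $3$-form
equal to $\varphi_1$ outside a compact set. Then there is a compactly
supported $2$-form $\sigma$ such that $\beta+\d\sigma$ is joined to
$\varphi_1$ by a compactly supported homotopy of forms of complex type.
\end{proposition}

\begin{proof}
That $\beta+\d\sigma$ be of complex type is an open first-order relation
on~$\sigma$. The form $\varphi_1-\beta$ provides a formal solution that is
zero outside a compact set. By Gromov's theorem (\cite{Gr},
\cite[\S18.4]{EMbook}), the relative $h$-principle holds if the relation is
ample, i.e., if each component of its intersection with a principal
subspace has that whole subspace as its convex hull.

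The principal subspaces belonging to a covector $\xi$ map affinely onto the
sets $\{\tau+\xi\w\gamma\}$, where $\tau$ is a fixed $3$-form and $\gamma$
is an arbitrary $2$-form on $\ker\xi$. If such a set contains a form of
complex type, then $\tau=\theta\w\mu$, with $\mu$ nondegenerate on the
$4$-plane $H=\ker\theta\subset\ker\xi$. A linear shear removes any term
divisible by $\xi\w\theta$. After this, a change of basis in the span of
$\theta$ and $\xi$ shows that $\theta\w\mu+\xi\w\gamma$ is of complex type
exactly when $\mu|_H$ and $\gamma|_H$ span a definite $2$-plane for the
wedge product on $\Lambda^2H^*\simeq\bbR^{3,3}$. Taking $\mu^2>0$, this says
that the projection of $\gamma|_H$ to $\mu^\perp\simeq\bbR^{2,3}$ has
positive square. Such vectors form a connected set whose convex hull is all
of~$\bbR^{2,3}$.
\end{proof}

\subsection{The flat, linear problem}
Oscillations in the direction $\Re z^1$ cannot alter the first row and
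column of the matrix of~$L\sigma$. If $h_{11}<0$, hyperbolicity is a convex
condition on the remaining entries, so it is not ample. The remedy is to
oscillate only where $h_{11}>0$, and only in ways that preserve this
inequality for the directions to be used later.

Let $\bbB\subset\bbC^3$ be the closed unit ball. In this subsection,
`compactly supported' refers to the interior of~$\bbB$.

\begin{proposition}[Absorbing an error]\label{prop: flat}
Let $h$ and $e$ be continuous real $4$-forms on~$\bbB$, with $h$ hyperbolic
and $e$ compactly supported. Then there is a smooth, compactly supported,
real $(1,1)$-form $\sigma$ such that $h+e+L\sigma$ is hyperbolic and is
joined to $h$ by a compactly supported homotopy of continuous hyperbolic
forms.
\end{proposition}

\begin{proof}
Only the $(2,2)$-parts matter, so regard $h$ and $e$ as Hermitian matrices.
The space of Hermitian matrices has a basis of positive semidefinite
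matrices of rank one, and the components of $e$ in this basis can be
absorbed one after another. Hence one can assume that, in suitable complex
linear coordinates, $e=\diag(0,0,f)$.

Where $h_{11}>0$, write the Schur complement of $h_{11}$ as
\[
\bigl(h_{jk}-h_{j1}h_{1k}/h_{11}\bigr)_{j,k=2,3}
=\begin{pmatrix}p&q\\ \bar q&s\end{pmatrix}.
\]
At such points, $h$ is hyperbolic if and only if $|q|^2-ps>0$.

\emph{A special case.} Suppose that, on the support of~$f$, one has
$h_{11}>0$ and that one of the two functions $q$, $p$ has no zero there.
Accordingly, set
\[
(b,u)=(\iC Rq,\,0)\qquad\text{or}\qquad (b,u)=(Rp,\,2R\Re q).
\]
Here $R\ge0$ is continuous, is compactly supported in $\{h_{11}>0\}$, and is
so large on the support of $f$ that $|b|^2\ge2pf$. In both cases
$2\Re(\bar qb)=pu$. Put
\[
X_1=\begin{pmatrix}0&0&0\\0&0&b\\0&\bar b&u\end{pmatrix},\qquad X_2=e,
\]
and, for $\vartheta\in\bbR$ and $0\le\tau\le1$, consider
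\begin{equation}\label{eq: loop}
h+\tau^2e+\tau X_1\cos\vartheta+\tau^2X_2\cos2\vartheta .
\end{equation}
This equals $h$ where $h_{11}\le0$. Elsewhere it has the same first row
as~$h$, and the negative of the determinant of its Schur complement is
\begin{multline*}
|q+\tau b\cos\vartheta|^2
-p\,\bigl(s+\tau u\cos\vartheta+2\tau^2f\cos^2\vartheta\bigr)\\
=|q|^2-ps+\tau^2\bigl(|b|^2-2pf\bigr)\cos^2\vartheta>0 .
\end{multline*}
So the values of \eqref{eq: loop} form a compact set of hyperbolic matrices.

Since its first row and column vanish, $X_n$ can be uniformly approximated
by forms $\frac{\iC}2\,\d z^1\w\d\bar z^1\w S_n$, with $S_n$ a smooth,
compactly supported, real $(1,1)$-form. Set $\vartheta=\Re z^1/\eps$ and
\[
\sigma=-\eps^2\bigl(S_1\cos\vartheta+\tfrac14S_2\cos2\vartheta\bigr).
\]
Then
\[
L\sigma=\tfrac{\iC}2\,\d z^1\w\d\bar z^1\w
\bigl(S_1\cos\vartheta+S_2\cos2\vartheta\bigr)+O(\eps).
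\]
By choosing first the $S_n$ and then~$\eps$, one makes $h+e+L\sigma$ as
uniformly close as desired to the value of \eqref{eq: loop} at $\tau=1$.
The required homotopy is \eqref{eq: loop} followed by a straight segment.
Note also that \emph{the upper left $2$-by-$2$ block of $h$ has been changed
arbitrarily little}.

\emph{The general case.} At each point, the upper left block of $h$ has a
positive eigenvalue, since $h$ has two. A constant unimodular change of
$(z^1,z^2)$ acts on this block by congruence and preserves the form of~$e$.
So a partition of unity gives a finite sum $f=\sum f_k$ such that, after
such a change depending on~$k$, one has $h_{11}>0$ on the support of~$f_k$.
These finitely many conditions survive small changes of the block.

Absorb the $f_k$ in order. When the turn of $f_k$ comes, the functions $p$
and $q$ of the current $h$ have no common zero on its support, because
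$|q|^2>ps$. Use a partition of unity to write $f_k=f'+f''$, with $q\ne0$ on
the support of~$f'$ and $p\ne0$ on the support of~$f''$. Apply the special
case to~$f'$. Since $p$ depends only on the block, it can be kept nonzero on
the support of~$f''$, and the special case then applies to~$f''$.
\end{proof}

\subsection{The nonlinear problem}
Proposition~\ref{prop: flat} will now be applied on a covering by small
balls, in the spirit of Lohkamp's construction of negative Ricci
curvature~\cite{Lo}. Compactness supplies the estimates that the
proposition itself lacks.

\begin{proposition}[Hyperbolicity on an open set]\label{prop: curved}
Let $\varphi$ be a closed form of complex type on an oriented
$6$-manifold~$V$, and let $h$ be a $4$-form on $V$ that is hyperbolic
for~$J_\varphi$. Let $U\subset V$ be open and relatively compact, and
suppose that $\pi(\varphi)$ has compact support in~$U$. Then there is an
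arbitrarily $C^1$-small smooth $2$-form~$\sigma$, vanishing to infinite
order on $V\setminus U$, such that, for $\varphi'=\varphi+\d\sigma$, the
form $\pi(\varphi')$ is hyperbolic for $J_{\varphi'}$ throughout~$U$.

If $U=V$ is compact, one can also arrange that
$(J_{\varphi'},\pi(\varphi'))$ is homotopic to $(J_\varphi,h)$ through pairs
consisting of an almost complex structure and a hyperbolic form.
\end{proposition}

\begin{proof}
Choose a $J_\varphi$-Hermitian metric that, together with~$\Omega$, defines
an $\SU(3)$-structure. Until the last step, hyperbolicity refers
to~$J_\varphi$. The \emph{margin} of a $4$-form at a point is its distance
from the set of forms that are not hyperbolic. Choose a smooth
$t:V\to[0,1]$ that is positive exactly on~$U$. On~$U$, put
\[
w=\exp(-1/t),\qquad r=\eps t^2,\qquad e=\pi(\varphi)-wh .
\]
All constants below are independent of $\eps$, once $\eps$ is small. Since
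$w$ is bounded below on the support of~$\pi(\varphi)$, one has
$|e|+r|\nabla e|\le Cw$.

\emph{The covering.} Because $t$ is Lipschitz, the ball $B(x,10\,r(x))$ lies
in $U$ for each $x\in U$, and on it both $r/r(x)$ and $w/w(x)$ are
$1+O(\eps)$. Choose a maximal family of points $x_i\in U$ for which the
balls $B(x_i,r_i/10)$ are disjoint, where $r_i=r(x_i)$, and put
$w_i=w(x_i)$. The balls $B(x_i,r_i/4)$ cover~$U$. By comparison of volumes,
each $B_i=B(x_i,r_i)$ meets fewer than $m$ of the others, for a
constant~$m$. So the $B_i$ can be colored with colors $1,\dots,m$ in such a
way that balls of the same color are disjoint. Take a partition of unity
$\chi_i$ on~$U$, with $\chi_i$ supported in $B(x_i,r_i/2)$ and
$|\nabla\chi_i|\le C/r_i$.

Using a special unitary frame at~$x_i$, define
$\kappa_i:\bbB\to\overline{B_i}$ by $\kappa_i(z)=\exp_{x_i}(r_iz)$. The
structure $\kappa_i^*J_\varphi$, and $r_i^{-2}$ times the pulled-back
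metric, differ from the flat ones by $O(\eps)$ in every $C^k$-norm,
uniformly in~$i$. The same is then true of the coefficients of
$\kappa_i^*L_\varphi$ and~$L$.

\emph{The induction.} I claim that there are forms
\begin{equation}\label{eq: sigmai}
\sigma_i=w_i\,r_i^4\,(\kappa_i)_*\hat\sigma_i ,
\end{equation}
with each $\hat\sigma_i$ taken from a finite list, independent of~$\eps$, of
smooth $2$-forms compactly supported in the interior of~$\bbB$, such that,
for $0\le j\le m$, the form
\[
h_j=wh+\sum_{\operatorname{color}(B_i)\le j}
\bigl(\chi_ie+L_\varphi\sigma_i\bigr)
\]
satisfies
\begin{equation}\label{eq: induction}
|h_j|+r|\nabla h_j|\le C_jw,\qquad
\operatorname{margin}(h_j)\ge\delta_jw
\end{equation}
for positive constants $C_j$ and~$\delta_j$. For $j=0$ this holds because
$\overline U$ is compact.

Assume it for some $j<m$. For each $B_i$ of color $j+1$, the pair
\begin{equation}\label{eq: pair}
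(w_ir_i^4)^{-1}\kappa_i^*\bigl(h_j,\ \chi_ie\bigr)
\end{equation}
lies in the set $\mathcal K$ of pairs $(h',e')$ of $4$-forms on $\bbB$ such
that both are bounded and Lipschitz with a certain constant~$C_j'$, the
form $h'$ has flat margin at least $\delta_j/2$, and $e'$ is supported in
$\frac12\bbB$. The set $\mathcal K$ does not depend on~$\eps$, and it is
$C^0$-compact by the Arzel\`a-Ascoli theorem.

To each $(h',e')\in\mathcal K$, Proposition~\ref{prop: flat} assigns a form
$\hat\sigma$ and a homotopy~$H_\tau$. The same $\hat\sigma$ works for every
$(h'',e'')\in\mathcal K$ that is sufficiently $C^0$-close to $(h',e')$, with
the homotopy $H_\tau+(h''-h')+\tau(e''-e')$. Hence finitely many forms
$\hat\sigma$ serve for all of~$\mathcal K$, and the homotopies are uniformly
bounded, with margins bounded below by a positive constant. Let
$\hat\sigma_i$ be one that serves for~\eqref{eq: pair}. Since
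\[
(w_ir_i^4)^{-1}\kappa_i^*(L_\varphi\sigma_i)=L\hat\sigma_i+O(\eps)
\]
in~$C^1$, and since the balls of color $j+1$ are disjoint,
\eqref{eq: induction} holds for $j+1$ when $\eps$ is small. The same
estimates show that $h_{j+1}$ is homotopic to $h_j$ through hyperbolic
forms. Only $m$ smallness conditions are imposed on~$\eps$, so the claim
follows.

\emph{Conclusion.} Put $\sigma=\sum\sigma_i$, so that
$h_m=\pi(\varphi)+L_\varphi\sigma$. By~\eqref{eq: sigmai},
\[
|\nabla^k\sigma|\le C(k)\,w\,r^{2-k}\qquad\text{for all }k\ge0 .
\]
For fixed~$\eps$, the right side tends to zero faster than any power
of~$t$. So $\sigma$ extends by zero to a smooth form on~$V$ that vanishes to
infinite order off~$U$. Its $C^1$-norm is $O(\eps)$.

By Taylor's formula,
${\ast}(\varphi+\beta)={\ast\varphi}+I_\varphi\beta+Q(\beta)$, where $Q$ is
a smooth fiber map vanishing to second order at $\beta=0$. Therefore
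\[
|\pi(\varphi')-h_m|=|\d\,Q(\d\sigma)|
\le C\,|\d\sigma|\,\bigl(|\d\sigma|+|\nabla\d\sigma|\bigr)\le C'\eps w .
\]
Thus $\pi(\varphi')/w$ is within $O(\eps)$ of the bounded form $h_m/w$,
whose margin is at least~$\delta_m$, and $J_{\varphi'}$ is within $O(\eps)$
of~$J_\varphi$. For small~$\eps$, it follows that $\pi(\varphi')$ is
hyperbolic for $J_{\varphi'}$ on~$U$. For the same reason, the straight
segment from $(\varphi,h_m)$ to $(\varphi',\pi(\varphi'))$ completes the
homotopy in the last assertion.
\end{proof}

\subsection{Existence}

\begin{theorem}[Quasi-integrable structures]\label{thm: qi}
Every almost complex structure on a closed $6$-manifold is homotopic to a
hyperbolically quasi-integrable one whose Nijenhuis tensor vanishes exactly
on the $5$-skeleton of a triangulation.
\end{theorem}

\begin{proof}
Take $J_1$ and a triangulation as in Proposition~\ref{prop: skeleton}. Let
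$\Delta$ be a $6$-simplex, with interior~$U$ and with $V$, $\alpha$, and $z$
as given there. Apply Proposition~\ref{prop: closed} on $U$ to
$\varphi_1=\Re\alpha^{123}$ and $\beta=\Re(\d z^1\w\d z^2\w\d z^3)$. This
gives a closed form $\varphi$ of complex type on~$V$, equal to $\beta$
outside a compact subset of~$U$, such that $J_\varphi$ is joined to $J_1$ by
a homotopy with compact support in~$U$.

The form $\pi(\varphi)$ has compact support in~$U$. The bundle
$(TV,J_\varphi)\simeq(TV,J_1)$ is trivial, so $V$ carries a hyperbolic
$4$-form. Proposition~\ref{prop: curved} now gives
$\varphi'=\varphi+\d\sigma$, and by~\eqref{eq: Npi}, $J_{\varphi'}$ is
strictly hyperbolically quasi-integrable on~$U$. The structures
$J_{\varphi+\tau\d\sigma}$, $0\le\tau\le1$, agree with $J_1$ to infinite
order along~$\p\Delta$. Hence the structures and homotopies made on the
various simplices fit together smoothly. Along the $5$-skeleton, the
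Nijenhuis tensor is that of~$J_1$, which is zero.
\end{proof}

In general the zeros cannot be removed. The next result says exactly when
they can.

\begin{theorem}[The strict case]\label{thm: strict}
For an almost complex structure $J$ on a closed, connected
$6$-manifold~$M$, the following are equivalent:
\begin{enumerate}
\item $J$ is homotopic to a strictly hyperbolically quasi-integrable
structure.
\item $c_1=0$, and $x^3+c_2x=c_3$ for some $x\in H^2(M,\bbZ)$.
\end{enumerate}
Moreover, every $\Un(1,2)$-structure on $M$ with $c_1=0$ is homotopic to a
strictly quasi-integrable $\Un(1,2)$-structure.
\end{theorem}

\begin{proof}
Let $\Lambda$ be a line bundle with first Chern class~$x$. It embeds in $TM$
if and only if $TM\otimes\Lambda^*$ has a nowhere vanishing section. In
dimension~$6$, this holds if and only if the Euler class
$c_3-c_2x+c_1x^2-x^3$ vanishes. Thus (2) says that $c_1=0$ and that $J$
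underlies a $\Un(1,2)$-structure.

For a strictly hyperbolically quasi-integrable structure, the coframings
with $N=\diag(1,-1,-1)$ form an $\SU(1,2)$-structure \cite[\S3.1]{Br}. So
(1) implies (2). The converse will follow from the last assertion.

Let $(J,\eta)$ be a $\Un(1,2)$-structure with $c_1=0$, and let $\varphi_1$
be the real part of a nowhere vanishing $(3,0)$-form.
Proposition~\ref{prop: closed}, with $\beta=0$, deforms $\varphi_1$ to a
closed form~$\varphi$. Carrying $\eta$ along this homotopy, one can assume
that $J=J_\varphi$. In an $\eta$-unitary coframing, $-2\eta^2$ has matrix
$\diag(-1,1,1)$. The map $\eta\mapsto-2\eta^2$ is a diffeomorphism from the
$(1,1)$-forms of signature $(1,2)$ onto the hyperbolic $(2,2)$-forms
\cite[\S4.5.2]{Br}.

Apply Proposition~\ref{prop: curved} with $U=V=M$ and $h=-2\eta^2$, and
define $\eta'$ by $\pi(\varphi')=-2\eta'^2$. Taking $(2,2)$-parts and square
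roots along the homotopy of pairs shows that $(J_{\varphi'},\eta')$ is
homotopic to $(J,\eta)$. It is strictly quasi-integrable
by~\eqref{eq: Npi}.
\end{proof}

\begin{remark}[Examples]
A spin $6$-manifold has an almost complex structure with $c_1=0$. If its
Euler characteristic vanishes, then (2) holds with $x=0$. This covers the
$6$-torus and every product of two closed, orientable $3$-manifolds. On the
other hand, (2) fails for~$S^6$ and for the standard structure
on~$\bbC\bbP^3$, while Theorem~\ref{thm: qi} applies to both.
\end{remark}

\begin{remark}[The elliptic case]\label{rem: elliptic}
If $\varphi$ is closed and $\pi(\varphi)$ is positive definite, then
$J_\varphi$ is strictly elliptically quasi-integrable. These are the
strictly mean-convex forms of~\cite{Do}. Proposition~\ref{prop: curved} is
false with `positive definite' in place of `hyperbolic'. Indeed, let
$\omega$ be a flat K\"ahler form on the $6$-torus. Stokes' theorem gives
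$\int\pi(\varphi')\w\omega=0$, so $\pi(\varphi')$ cannot be everywhere
positive definite as long as $\omega$ tames~$J_{\varphi'}$.
\end{remark}

\appendix

\section{Chern numbers in dimension~$6$}

By a classical theorem of Milnor, the Chern numbers of an almost complex
manifold are those of a possibly disconnected projective manifold. The proof
of Proposition~\ref{prop: lift} requires a version that keeps track of the
divisibility of~$c_1$.

\begin{proposition}[Projective generators]\label{prop: chern}
Let $M$ be a closed, connected, almost complex $6$-manifold, and let $d\ge0$
generate the image of $c_1:H_2(M,\bbZ)\to\bbZ$. Then $\mathbf c(M)$ is an
integer combination of vectors $\mathbf c(Z)$, where each $Z$ is a smooth,
connected, projective threefold with $c_1(Z)\in d\,H^2(Z,\bbZ)$.
\end{proposition}

\begin{proof}
Consider pairs $(X,x)$, where $X$ is a closed almost complex $6$-manifold
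and $x\in H^2(X,\bbZ)$ is such that $c_1+dx$ is torsion. The manifold $M$
has such a class~$x$. Put $a=x^3[X]$ and $p=(p_1x)[X]$. Since
$p_1=c_1^2-2c_2$,
\begin{equation}\label{eq: ap}
c_1^3[X]=-d^3a,\qquad c_1c_2[X]=\tfrac12\,d\,(p-d^2a).
\end{equation}
The index theorem for the $\operatorname{Spin}^c$ Dirac operator, twisted by
powers of the line bundle of class~$x$, gives
\begin{equation}\label{eq: RR}
\tfrac16\,a\,u^3-\tfrac1{24}\,p\,u\in\bbZ
\qquad\text{for all }u\in\tfrac12d+\bbZ .
\end{equation}

Two kinds of projective pairs satisfy $c_1=-dx$ exactly. The first is a
smooth hypersurface $Z_0$ of bidegree $(4,d+2)$ in $\bbP^3\times\bbP^1$,
with $x$ the class of a K3 fiber. It has $(a,p)=(0,-48)$. The second is a
smooth complete intersection threefold of multidegree $(d_1,\dots,d_k)$,
where $\sum(d_i-1)=d+4$, with $x$ the hyperplane class. It has
\[
a=\textstyle\prod d_i,\qquad 4a-p=a\sum(d_i^2-1).
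\]
I claim that the vectors $(a,p)$ of these examples generate a group that
contains the vector $(a,p)$ of every pair.

Suppose that $d$ is odd. Taking $u=\frac12$ and $u=\frac32$
in~\eqref{eq: RR} shows that $n=(a-p)/48$ and $a/2$ are integers. In the
coordinates $(a/2,n)$, the threefold $Z_0$ gives $(0,1)$. The multidegrees
$(2,\dots,2)$ and $(2,d+4)$ give the coprime values $a/2=2^{d+3}$ and
$a/2=d+4$. These three examples generate~$\bbZ^2$.

Suppose that $d$ is even. Taking $u=1$ shows that $n=(4a-p)/24$ is an
integer. In the coordinates $(a,n)$, the threefold $Z_0$ gives $(0,2)$. The
multidegree $(2,\dots,2)$ gives $a=2^{d+4}$, while $(3,3,d+1)$ and $(5,d+1)$
give odd values of~$a$. The group generated therefore projects onto the
first factor and contains $2\bbZ^2$. For the last two examples, the values
of $\sum(d_i^2-1)/8$ differ by~$1$, so their values of $n$ have opposite
parity. Hence the group is~$\bbZ^2$, and the claim is proved.

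By~\eqref{eq: ap}, $\mathbf c(M)$ now differs from an integer combination of
these examples by a vector $(0,0,\chi)$. The integer $\chi$ is even, because
a closed, oriented $6$-manifold has even Euler characteristic. The quintic
in~$\bbP^4$ and the bicubic in $\bbP^2\times\bbP^2$ have $c_1=0$ and Euler
characteristics $-200$ and $-162$, whose greatest common divisor is~$2$.
They account for the remainder.
\end{proof}

\end{document}
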